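\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\be}{\mathbf e}
\newcommand{\Oi}{\mathcal O}
\newcommand{\Vi}{\mathcal V}
\newcommand{\Ei}{\mathcal E}
\newcommand{\bB}{\boldsymbol B}
\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\rad}{\varrho}
\newcommand{\er}{\mathfrak e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\dv}{div}
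\DeclareMathOperator{\Err}{Err}

\begin{document}
\title{Random walk conditioned on survival among Bernoulli obstacles:\\ polylogarithmic fluctuations in the subcritical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the annealed law of a random walk on $\Z^d$, $d\ge2$, with zero or subcritical bias, given that it survives for $N$ steps among Bernoulli obstacles. Its range is known to be close to a ball of radius $\rad_N\asymp N^{1/(d+2)}$, and the best available error bound is $\rad_N^{1-c}$ with a small $c>0$. We prove that the error is at most a power of $\log N$ and at least a constant times $\log N$. We also determine the logarithm of the endpoint distribution on the scale $\rad_N$ up to an additive polylogarithmic error. Under a nonzero bias, this locates the endpoint and the center of the ball to polylogarithmic precision along the bias and to precision $\rad_N^{1/2+o(1)}$ across it. The exponent $1/2$ cannot be lowered.
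\end{abstract}

\section{Introduction}
\subsection{Model and main results}
Fix $d\ge2$ and $p\in(0,1)$. Under $\P$, each site of $\Z^d$ belongs to the obstacle set $\Oi$ with probability $1-p$, independently of the others. Under $\bP_x$, the process $(S_n)_{n\ge 0}$ is a simple random walk from $x$, and $\bP=\bP_0$. We write $\tau_A$ for the hitting time of $A$ and $S_{[0,N]}$ for the range up to time $N$. The annealed law with bias $h\in\R^d$ is
\[
\mu_N^h(\cdot)=\frac1{Z_N^h}\,\E\otimes\bE\big[e^{\langle h,S_N\rangle}\colon \tau_\Oi>N,\ (S,\Oi)\in\cdot\,\big],
\]
where $Z_N^h$ is the normalizing constant. The superscript is dropped for $h=0$. Averaging over $\Oi$ gives a path the weight $e^{\langle h,S_N\rangle}p^{|S_{[0,N]}|}$.

Let $\bB(x;r)$ be the Euclidean ball and $B(x;r)=\bB(x;r)\cap\Z^d$. Let $\nu=\log(1/p)$, and let $j^2$ be the principal Dirichlet eigenvalue of $-\Delta$ in $\bB(0;1)$. The optimal radius $\rad_N=\rad_1N^{1/(d+2)}$ is the minimizer of
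\begin{equation}\label{eq:rad}
r\longmapsto \frac{Nj^2}{2dr^2}+\nu\vol(\bB(0;r)).
\end{equation}
With $q(x)=\P\otimes\bP(\tau_x<\tau_\Oi)$, the Lyapunov norm and its dual are
\[
\beta(x)=-\lim_{n\to\infty}\tfrac1n\log q([nx]),\qquad \beta^*(h)=\max\{\langle h,x\rangle\colon\beta(x)\le1\}.
\]
The bias is called subcritical if $\beta^*(h)<1$. For subcritical $h\ne0$, put $\be_h=h/|h|$. Ding, Fukushima, Sun and Xu \cite[Theorem 1.5]{DFSXb} proved that for each $\epsilon>0$, with $\mu_N^h$-probability tending to one,
\begin{equation}\label{eq:old}
B(\rad_N\be_h;(1-\epsilon)\rad_N)\subset S_{[0,N]}\subset B(\rad_N\be_h;(1+\epsilon)\rad_N),\qquad |S_N-2\rad_N\be_h|\le\epsilon\rad_N .
\end{equation}
They also found $\log\mu_N(S_N=x)$ for $x$ of order $\rad_N$ up to an error $o(\rad_N)$ \cite[Theorem 1.4]{DFSXb}. Our first result makes this last error polylogarithmic. In all three theorems, $a$ is a finite constant that depends only on $d$.

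\begin{theorem}\label{thm:end}
Fix $C_0>0$. For all large $N$ and all $x\in B(0;C_0\rad_N)$ such that $|x|_1$ has the parity of $N$,
\[
\big|\log\mu_N(S_N=x)+\dist_\beta(x,\bB(0;2\rad_N))\big|\le(\log N)^a .
\]
\end{theorem}

The main result of the paper says that the boundary of the range has fluctuation exponent zero throughout the subcritical phase.

\begin{theorem}\label{thm:shape}
Let $\beta^*(h)<1$, where $h=0$ is allowed.
\begin{enumerate}
\item There is a center $z_N=z_N(\Oi)\in\Z^d$ such that
\[
\lim_{N\to\infty}\mu_N^h\Big(B\big(z_N;\rad_N-(\log N)^a\big)\subset S_{[0,N]}\subset B\big(z_N;\rad_N+(\log N)^a\big)\Big)=1 .
\]
\item There is $c>0$ such that
\[
\lim_{N\to\infty}\mu_N^h\big(B(z;r)\subset S_{[0,N]}\subset B(z;r+c\log N)\text{ for some }z\in\R^d,\ r>0\big)=0 .
\]
\end{enumerate}
\end{theorem}

The position of the ball fluctuates much more than its shape. We write $x^\perp$ for the component of $x$ orthogonal to $h$.

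\begin{theorem}\label{thm:pos}
Let $0<\beta^*(h)<1$.
\begin{enumerate}
\item For large $N$ we have $|\log(Z_N^h/Z_N)-2|h|\rad_N|\le(\log N)^a$. With $\mu_N^h$-probability tending to one, both $X=S_N-2\rad_N\be_h$ and $X=z_N-\rad_N\be_h$ satisfy
\[
|\langle X,\be_h\rangle|\le(\log N)^a,\qquad |X^\perp|\le\rad_N^{1/2}(\log N)^a .
\]
\item If $\rad_N^{1/2}(\log N)^a\le s_N=o(\rad_N)$, then
\[
\mu_N^h(|S_N^\perp|\ge s_N)=\exp\Big\{-(1+o(1))\frac{|h|s_N^2}{4\rad_N}\Big\}.
\]
\item For every compact set $\boldsymbol K\subset\{0<\beta^*<1\}$,
\[
\lim_{N\to\infty}\int_{\boldsymbol K}\mu_N^h\big(|S_N-2\rad_N\be_h|\le\rad_N^{1/2}(\log N)^{-a}\big)\,{\rm d}h=0 .
\]
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:old} holds with $\epsilon=\rad_N^{-1/2+o(1)}$, and it fails for most $h$ when $\epsilon=\rad_N^{-\gamma}$ with $\gamma>1/2$.

\begin{remark}
We do not identify the correct power of $\log N$ in Theorem~\ref{thm:shape}, and we make no effort to optimize $a$. Nor do we prove the last part of Theorem~\ref{thm:pos} for each individual $h$.
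\end{remark}

\subsection{Related works}
Donsker and Varadhan \cite{DV} showed that $-\log Z_N$ is asymptotic to the minimum of \eqref{eq:rad}. For $h=0$, confinement in a ball is due to Sznitman \cite{Szn91} and Bolthausen \cite{Bol} for $d=2$, and to Povel \cite{Pov} for $d\ge3$; the papers \cite{Szn91,Pov} treat the Brownian analogue. That the range fills the ball was proved in \cite{Bol} for $d=2$, and in \cite{DFSXa} and \cite{BC} in higher dimensions. The error obtained in \cite[Theorems A and 1.2]{DFSXa} is $\rad_N^{1-c}$ for some $c>0$, and the true scale of the fluctuations is posed there as an open question. As a step towards it, \cite[Theorem 1.4]{DFSXa} bounds the size of the boundary of the range by $\rad_N^{d-1}$ times a power of $\log N$. Theorem~\ref{thm:shape} answers the question up to the power of the logarithm, and it implies such a bound on the boundary.

For the biased walk, the transition at $\beta^*(h)=1$ was established by Sznitman \cite{Szn95}. Ioffe and Velenik \cite{IV} proved that the critical walk is ballistic. To our knowledge \eqref{eq:old} is the most precise result in the subcritical phase. A version with $\epsilon=\rad_N^{-c}$ for a small $c$ is announced in \cite[Remark 1.6]{DFSXb}.

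Our proofs use several earlier ideas. Comparing obstacle configurations by local modifications is the method of \cite{DFSXa,DFSXb,DFSXc}. Level sets of the principal eigenfunction are combined with the quantitative Faber--Krahn inequality of \cite{BDV} in \cite{DX,DFSXb}. The penalization in Lemma~\ref{lem:stable} is a form of Ekeland's principle \cite{Eke}; compare the selection principle in \cite{CL,BDV}. Section~\ref{sec:reg} is a crude lattice version of estimates of Alt and Caffarelli \cite{AC}. The barrier argument in Proposition~\ref{prop:M} is modeled on De Silva \cite{DS} and De Silva--Savin \cite{DSS}. Feldman \cite{Fel} applied large-scale free boundary regularity to eigenvalue optimizers in periodic media. The main new ingredient here is the first variation estimate of Section~\ref{sec:slide}.

\section{Outline of proofs}
Up to polynomial factors, the annealed law weights an environment by $(1-\lambda)^N$, where $\lambda$ is the principal eigenvalue of the vacant set. In Section~\ref{sec:defect} we define the \emph{defect} of an environment. It measures how much can be gained by a modification that has a short description. A union bound shows that the defect has an exponential tail. The task is then deterministic: an environment with a small defect should contain a very round clearing.

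In Section~\ref{sec:reg} we show that the suitably normalized eigenfunction $u$ is Lipschitz and nondegenerate, and that the boundary of $\{u>1\}$ has size at most $r^{d-1}$ in a ball of radius $r$. Here and in the rest of this outline we ignore logarithmic factors. It follows that $u$ minimizes the Alt--Caffarelli functional in such a ball up to an error $r^{d-1}$. A bump of height $M$ and width $r$ costs $M^2r^{d-2}$, so this information cannot exclude bumps of height $\rad_N^{1/2}$.

To go further, in Section~\ref{sec:slide} we translate the configuration inside a box. This preserves the microscopic structure of the boundary, and errors arise only where the boundary meets the faces of the box. That set has codimension two. As a result, the first variation of the functional on the scale $r$ is at most $r^{d-2}$.

In Section~\ref{sec:ball} we test the first variation against the Green function of the problem linearized at the ball. If $M$ is the uniform distance between $u$ and the eigenfunction of the ball, and $M$ is more than polylogarithmic, this gives the better bound $M/2$ at depth $CM$. A barrier carries the improvement to the boundary and contradicts the definition of $M$. Sections~\ref{sec:end} and~\ref{sec:final} deduce the three theorems.

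\section{Notation and preliminaries}
From now on $N$ is large and $\rad=\rad_N$. The constants $c,C$ depend on $d$ and $p$; in the last two sections they may also depend on $C_0$, $h$ or $\boldsymbol K$. Fix $a_0\ge4$ and set
\[
\ell=\lceil(\log N)^{a_0}\rceil .
\]
The letter $L$ stands for a power of $\ell$ whose exponent depends only on $d$. Like $c$ and $C$, it may change from one occurrence to the next, unless it carries a subscript. Let
\[
\Lambda=[-N,N]^d\cap\Z^d,\qquad\Lambda'=[-3N,3N]^d\cap\Z^d,\qquad\Vi=\Lambda\setminus\Oi .
\]

For a lattice function $w$, we write $\nabla_iw(x)=w(x+e_i)-w(x)$ and $\Delta w(x)=\sum_{y\sim x}(w(y)-w(x))$. We put $\Ei(w)=\sum|\nabla w|^2$, and $\Ei_K(w)$ is the part of this sum coming from edges in $K$. The $\ell^2$ norm is $\|w\|$. For functions on $\R^d$, the symbols $\nabla$ and $\Delta$ have their usual meaning. The edge boundary of a finite $V\subset\Z^d$ is $\partial V$, and $|V|\le|\partial V|^{d/(d-1)}$.

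For a finite $D\subset\Z^d$, let $\lambda_D$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$, and let $\theta_D=1-\lambda_D$, with $\theta_\emptyset=0$. The kernel $p_n^D$ of the walk killed outside $D$ has operator norm $\theta_D^n$ on $\ell^2$. Hence
\begin{equation}\label{eq:spec}
p_n^D(x,y)\le\theta_D^n\le\max_z\bP_z(\tau_{D^c}>n)\le|D|^{1/2}\theta_D^n .
\end{equation}
By translation invariance and \cite{DV}, for $n\ge1$,
\begin{equation}\label{eq:Z}
\E[\theta_{\Lambda'\setminus\Oi}^n]\le|\Lambda'|Z_n,\qquad Z_N\le|\Lambda|^{1/2}\E[\theta_\Vi^N],\qquad Z_n\le e^{-c\sqrt n}.
\end{equation}
Using the continuum eigenfunction as a test function gives
\begin{equation}\label{eq:ballev}
\lambda_{B(0;\rad)}\le\frac{j^2}{2d\rad^2}+C\rad^{-3}.
\end{equation}

We need three more standard estimates. If $B=B(0;s)$, $s\ge2$, $s^2\le n\le2s^2$ and $|x-y|_1$ has the parity of $n$, then by \cite[Lemma 3.1]{DFSXb},
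\begin{equation}\label{eq:HK}
p_n^B(x,y)\ge cs^{-d-2}\dist(x,B^c)\dist(y,B^c).
\end{equation}
The interior gradient estimate reads, for $s\ge2$,
\begin{equation}\label{eq:grad}
|\nabla w(x)|\le C\max_{B(x;s)}\big(s^{-1}|w|+s|\Delta w|\big).
\end{equation}
Finally, if $K$ is a cube of side $s$ and $w_K$ is the mean of $w$ on $K$, the Poincar\'e inequality is $\sum_K(w-w_K)^2\le Cs^2\Ei_K(w)$. It implies $\sum_Kw^2\le Cs^{d+2}\Ei_K(w)$ when $w$ has a zero in $K$.

\section{The defect of an environment}\label{sec:defect}
Let $A$ be a lattice box whose sides are at least $\ell$, let $\omega\in\{\pm\ell e_1,\dots,\pm\ell e_d\}$, and suppose $A\cup(A+\omega)\subset\Lambda'$. The associated \emph{slide} is the permutation $\sigma$ of $\Lambda'$ that translates $A$ by $\omega$, translates the slab $(A+\omega)\setminus A$ onto the slab $A\setminus(A+\omega)$, and fixes all other sites. The identity also counts as a slide. Let $\seg V$ be the least number of axis-parallel lattice segments into which $V$ can be partitioned, so that $\seg V\le|V|$.

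Given $\Gamma\subset\Lambda$, call $f\colon\Z^d\to\Z$ \emph{admissible} if it vanishes off $\Lambda'$ and $1_\Gamma+f\ge0$. Put $\Gamma_f=\{1_\Gamma+f\ge1\}$ and $\|\nabla f\|_1=\sum_{x,i}|\nabla_if(x)|$.

\begin{definition}
For $\Gamma\subset\Lambda$ with $\theta_\Gamma>0$, the \emph{defect} $t(\Gamma)\ge0$ is defined by
\begin{equation}\label{eq:defect}
\theta_\Gamma^N\,p^{-t(\Gamma)}=\max\ \theta^N_{\sigma(\Gamma_f\setminus V)\cup V'}\ p^{\sum f+|V'|-|V|}\ p^{\ell(\|\nabla f\|_1+\seg V+\seg V')}.
\end{equation}
The maximum is over admissible $f$, slides $\sigma$, and sets $V\subset\Gamma_f$ and $V'\subset\Lambda'$. If $\theta_\Gamma=0$, we set $t(\Gamma)=\infty$.
\end{definition}

\begin{lemma}\label{lem:tail}
For every deterministic $K\subset\Z^d$ and $T\ge0$,
\[
\E\big[\theta_{\Vi\cap K}^N\colon t(\Vi\cap K)\ge T\big]\le N^Cp^TZ_N .
\]
\end{lemma}
\begin{proof}
Let $\Gamma=\Vi\cap K$. Fix $(f,\sigma,V,V')$ that is allowed in \eqref{eq:defect} with positive probability. Put $F=\{f\ge1\}$ and
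\[
W=\{f=-1\}\cup(V\setminus F),\qquad W'=\sigma(F\setminus V)\cup V'.
\]
The first union is disjoint, so $|W'|-|W|\le\sum f+|V'|-|V|$. Whenever the quadruple is allowed, $W$ is free of obstacles and
\[
\sigma(\Gamma_f\setminus V)\cup V'\subset\sigma(\Lambda'\setminus(\Oi\cup W))\cup W'.
\]
The set on the right is independent of $\Oi\cap W$, and $\sigma$ preserves the law of $\Oi\cap\Lambda'$. On the event that the quadruple is allowed, the product of the first two factors on the right of \eqref{eq:defect} therefore has expectation at most
\[
p^{|W'|}\,\E\big[\theta^N_{(\Lambda'\setminus\Oi)\cup W'}\big]=\E\big[\theta^N_{\Lambda'\setminus\Oi}\colon W'\cap\Oi=\emptyset\big]\le|\Lambda'|Z_N .
\]
There are at most $N^C$ slides, $N^{Cn}$ functions with $\|\nabla f\|_1=n$, and $N^{Cn}$ sets with $\seg V=n$. Since $N^Cp^\ell\to0$, bounding the maximum by a sum shows that \eqref{eq:defect} has expectation at most $N^CZ_N$. The lemma follows.
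\end{proof}

The following deterministic statement is proved in Sections~\ref{sec:reg}--\ref{sec:ball}.

\begin{proposition}\label{prop:main}
Suppose $t=t(\Gamma)\le\rad\log N$. Then $\lambda_\Gamma\le C\rad^{-2}$, and there is $z\in\Lambda'$ such that the following hold with $m=L+Ct/\ell$ and $B^\pm=B(z;\rad\pm m\log^2N)$.
\begin{enumerate}
\item[(a)] $\lambda_{\Gamma\setminus B^+}\ge m^{-2}$.
\item[(b)] $\theta_\Gamma^N\le2\theta_{\Gamma\cap B^+}^N$.
\item[(c)] If $t<\ell$, then $B^-\subset\Gamma$, and $p_n^\Gamma(x,y)\ge N^{-C}\theta_\Gamma^n$ for all $x,y\in B^-$ and all $n\ge N/2$ with the parity of $|x-y|_1$.
\end{enumerate}
\end{proposition}

Until the end of Section~\ref{sec:ball}, we fix $\Gamma$ with $t=t(\Gamma)\le\rad\log N$. The bound on $\lambda_\Gamma$ follows from \eqref{eq:ballev} by taking $f=0$, $V=\emptyset$ and $V'=B(0;\rad)$ in \eqref{eq:defect}. For the other assertions, we first replace $\Gamma$ by a nearby set that is stable under local changes.

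\begin{lemma}\label{lem:stable}
There is an admissible $f$ with $\|\nabla f\|_1\le t/\ell$ such that $D=\Gamma_f$ satisfies
\begin{align}
\theta^N_{(D\setminus V)\cup V'}\ p^{|V'|-|V|+2\ell(|\partial V|+|\partial V'|)}&\le\theta_D^N,\label{eq:S1}\\
\theta^N_{\sigma(D\setminus V)\cup V'}\ p^{|V'|-|V|+\ell(\seg V+\seg V')+t}&\le\theta_D^N\label{eq:S2}
\end{align}
for all $V\subset D$, $V'\subset\Lambda'$ and slides $\sigma$.
\end{lemma}
\begin{proof}
Let $f$ maximize $\Phi(f)=\theta_{\Gamma_f}^Np^{\sum f+2\ell\|\nabla f\|_1}$ among admissible functions. Then
\[
\theta_\Gamma^N=\Phi(0)\le\Phi(f)\le\theta_\Gamma^Np^{\ell\|\nabla f\|_1-t},
\]
which bounds $\|\nabla f\|_1$. The function $f'=f+1_{V'}-1_V$ is admissible and $\Gamma_{f'}\supset(D\setminus V)\cup V'$, so $\Phi(f')\le\Phi(f)$ gives \eqref{eq:S1}. By \eqref{eq:defect}, the left side of \eqref{eq:S2} is at most $\Phi(0)p^{-\sum f-\ell\|\nabla f\|_1}$. This is at most $\theta_D^N$ because $\Phi(0)\le\Phi(f)$.
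\end{proof}

\section{Regularity of the principal eigenfunction}\label{sec:reg}
Write $\theta=\theta_D$ and $\kappa^2=2d\lambda_D$. Apply \eqref{eq:S1} with $V'=B(0;\rad)$. The choice $V=\emptyset$ gives $\kappa\le C/\rad$, and taking for $V$ a large ball shows that
\begin{equation}\label{eq:noball}
D\text{ contains no ball of radius }C\rad .
\end{equation}
Let $u\ge0$ be a principal eigenfunction of $D$ with connected support, extended by zero and normalized by $2d\nu\theta\|u\|^2=N$. Put
\[
\zeta=\Delta u+\kappa^2u,\qquad Q(w)=\Ei(w)-\kappa^2\|w\|^2,\qquad\Omega=\{u>1\}.
\]
Then $\zeta=0$ on $D$, and $\zeta(x)=\sum_{y\sim x}u(y)$ off $D$. The bilinear form of $Q$ satisfies $Q(u,w)=-\sum\zeta w$. For any functions $\chi$ and $g$ with $g$ finitely supported,
\begin{equation}\label{eq:IMS}
Q(\chi g)=Q(g,\chi^2g)+\sum_{\text{edges }\{x,y\}}(\chi(x)-\chi(y))^2g(x)g(y).
\end{equation}

With $n=\lceil\rad^2\rceil$, we have $u(x)\le\theta^{-n}\bE_x[u(S_n)]\le C\rad^{-d/2}\|u\|\le C\rad$. So the support of $u$ has at least $c\rad^d$ sites. At most $|\{f\ne0\}|\le(t/\ell)^2=o(\rad^2)$ of them lie outside $\Lambda$. Being connected, the support lies in $[-2N,2N]^d$. All modifications below take place in $B(0;\rad)$, in $D$, or within distance $C\rad$ of the support, so they stay in $\Lambda'$.

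We shall use \eqref{eq:S1} and \eqref{eq:S2} through the next lemma.

\begin{lemma}\label{lem:var}
If $\theta_{D'}^Np^\gamma\le\theta^N$ with $|\gamma|\le N$, and $w$ is supported in $D'$, then
\[
Q(w)+\gamma\ge-\frac{C|\gamma|}N\Big(\big|\|w\|^2-\|u\|^2\big|+|\gamma|\Big).
\]
\end{lemma}
\begin{proof}
By the normalization of $u$,
\[
Q(w)\ge2d(\theta-\theta_{D'})\|w\|^2\ge-\frac{\|w\|^2}{\|u\|^2}\,\frac N\nu\big(e^{\nu\gamma/N}-1\big).
\]
It remains to expand the exponential.
\end{proof}

\begin{lemma}\label{lem:lip}
We have $\zeta\le C\ell$ and $|\nabla u|\le C\ell$. Moreover, there is $C_1$ such that for every $x$, the ball $B(x;s(x))$ with $s(x)=C_1\ell(1+u(x))$ meets $D^c$.
\end{lemma}
\begin{proof}
If $\zeta(x)>0$, use \eqref{eq:S1} with $V=\emptyset$ and $V'=\{x\}$, and Lemma~\ref{lem:var} with $w=u+1_{\{x\}}$. As $Q(w)\le2d-2\zeta(x)$, we get $\zeta(x)\le C\ell$.

Let $g=\nabla_iu$. If $x$ or $x+e_i$ is outside $D$, then $|g(x)|\le C\ell$ by the bound on $\zeta$. Until the walk reaches such a site, $\theta^{-k}g(S_k)$ is a martingale. Stopping it no later than $n=\lceil\rad^2\rceil$ gives
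\[
|g(x)|\le C\ell+C\,\bE_x|g(S_n)|\le C\ell+C\rad^{-d/2}\kappa\|u\|\le C\ell .
\]

Now suppose $B(x;s)\subset D$, where $s=s(x)$. By \eqref{eq:noball}, $s\le C\rad$. Since $u$ is superharmonic in $D$, \eqref{eq:HK} gives $\sum_{B(x;s/2)}u\le Cs^du(x)$. Also $u\le C\ell s$ on this ball. Hence
\[
\sum_{B(x;s/2)}u^2\le Cs^{d+2}/C_1\le CN/C_1 .
\]
Let $\chi$ take values in $[0,1]$, vanish on $V=B(x;s/8)$, equal one off $B(x;s/4)$, and satisfy $|\nabla\chi|\le C/s$. By \eqref{eq:IMS}, $Q(\chi u)\le Cs^d/C_1$. On the other hand, if $C_1$ is large, then $\gamma=-|V|+2\ell|\partial V|\le-|V|/2$, and \eqref{eq:S1} and Lemma~\ref{lem:var} give $Q(\chi u)\ge|V|/4$. These bounds are incompatible for large $C_1$.
\end{proof}

Apply the Lipschitz bound around $x$ and around a zero of $u$ in $B(x;s(x))$. We find that
\begin{equation}\label{eq:two}
\{u\le\tfrac14u(x)\}\text{ and }\{u\ge\tfrac34u(x)\}\text{ each contain at least }s(x)^d/L\text{ sites of }B(x;2s(x)).
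\end{equation}

\begin{lemma}\label{lem:growth}
There is a power $L_1$ of $\ell$ with the following property. If $1\le m\le\rad/L_1$ and $u\le m$ on $B(x;L_1m)$, then $u(x)<N^{-d}$.
\end{lemma}
\begin{proof}
Let $0<u(y)\le m$ and $s=s(y)\le C\ell m$. Start the walk at $y$, and stop the submartingale $u(S_k)+\lambda_D\sum_{i<k}u(S_i)$ at time $n$ or on leaving $B(y;3s)$. By \eqref{eq:HK} and \eqref{eq:two}, for a suitable $n\le18s^2$ the walk stops in $\{u\le u(y)/4\}$ with probability at least $1/L$. Thus
\[
u(y)\le\Big(1-\frac1{2L}+18\lambda_Ds^2\Big)\max_{B(y;4s)}u\le\Big(1-\frac1{4L}\Big)\max_{B(y;4s)}u
\]
if $L_1$ is large enough. If $u(x)\ge N^{-d}$, then at most $CL\log N$ iterations lead from $x$ to a site where $u>m$. This site is in $B(x;L_1m)$ if $L_1$ is large enough.
\end{proof}

All lattice errors will be expressed through
\[
u^*(x)=\max_{|y-x|_\infty\le4\ell}u(y),\qquad\er(x)=\frac{u^*(x)}{(1+u(x))^2}.
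\]
Let $\bu\colon\R^d\to[0,\infty)$ be the multilinear interpolation of $(u-1)^+$, and let $\bO=\{\bu>0\}$. On each unit cell, $\partial_i\bu$ is a convex combination of the values of $\nabla_i(u-1)^+$ on the edges of that cell. By Jensen's inequality, $\int|\nabla\bu|^2\le\Ei(u)$, and the same holds for the restriction to a cube.

\begin{lemma}\label{lem:surface}
If $K$ is a cube of side $r\in[1,C\rad]$, then $\sum_K\er\le Lr^{d-1}$. If a site $y$ and an interior point $y'$ of a cell are both within $\ell^\infty$-distance $3\ell$ of $x$, then
\begin{equation}\label{eq:disc}
|\nabla u(y)-\nabla\bu(y')|+|1_\Omega(y)-1_{\bO}(y')|\le L\er(x).
\end{equation}
In particular, $K$ contains at most $Lr^{d-1}$ edges of $\partial\Omega$ and at most $Lr^{d-1}$ cells that meet $\partial\bO$.
\end{lemma}
\begin{proof}
Let $m\in[1/r,r]$ and $s=2C_1\ell(1+m)$. Let $K'$ be the cube obtained by enlarging $K$ by $2s$ in each direction; its side is at most $Lr$. Multiply $-\Delta u\le\kappa^2u\le C/\rad$ by $u\wedge m$ and sum by parts over $K'$. Bounding the boundary term by Lemma~\ref{lem:lip}, we get
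\[
\Ei_{K'}(u\wedge m)\le Lmr^{d-1}.
\]
If $x\in K$ and $m\le u(x)<2m$, then \eqref{eq:two} and the Poincar\'e inequality show that $u\wedge m$ has energy at least $m^2s^{d-2}/L$ in the cube of side $4s$ centered at $x$. Each edge lies in at most $Cs^d$ such cubes. So the number of these $x$ is at most $Lr^{d-1}(1+m)^2/m$. We sum over dyadic $m$, and use $u/(1+u)^2\le1/r$ where $u\notin[1/r,r]$. This gives $\sum_Ku/(1+u)^2\le Lr^{d-1}$. The first assertion follows, since $1+u$ varies by at most a factor $L$ over distance $4\ell$.

Suppose $u(x)\le\ell^3$. The first term in \eqref{eq:disc} is at most $Cu^*(x)$, and the second vanishes unless $u^*(x)>1$, so \eqref{eq:disc} holds. Suppose next $u(x)>\ell^3$. Then $u>1$ on $B(x;cu(x)/\ell)$. Applying \eqref{eq:grad} to $\nabla_iu$ bounds the second differences of $u$ near $x$ by $L/u(x)$, and \eqref{eq:disc} follows again.
\end{proof}

\section{First variation by sliding boxes}\label{sec:slide}
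For a compactly supported Lipschitz function $w\ge0$ on $\R^d$, let
\[
J(w)=\int_{\{w>0\}}\big(|\nabla w|^2-\kappa^2w^2+1\big).
\]
For a vector field $\xi$ and a function $\varphi$, define
\begin{align*}
I_1(\xi)&=\int_{\bO}\big(|\nabla\bu|^2-\kappa^2\bu^2+1\big)\dv\xi-2\,\nabla\bu\cdot(\nabla\xi)\nabla\bu,\\
I_2(\varphi)&=\int\nabla\bu\cdot\nabla(\bu\varphi)-\kappa^2\bu^2\varphi .
\end{align*}
Thus $I_1(\xi)$ is the derivative of $J(\bu\circ({\rm id}+\epsilon\xi)^{-1})$ at $\epsilon=0$.

\begin{proposition}\label{prop:force}
Let $\ell\le r\le C\rad$. Suppose that $\xi$ and $\varphi$ are supported in a ball of radius $r$, and that their derivatives of order $k$ are bounded by $r^{-k}$ for $0\le k\le d$. Then
\[
|I_1(\xi)|\le Lr^{d-2}+Ct/\ell,\qquad|I_2(\varphi)|\le L\rad\,r^{d-2}.
\]
\end{proposition}
\begin{proof}
We may assume that the ball meets $\bO$ and that $\xi=\psi e_1$. Put $\omega=\ell e_1$ and
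\[
F(x)=\zeta(x)\big(u(x+\omega)-u(x-\omega)\big)+1_\Omega(x)-1_\Omega(x+\omega).
\]

\medskip\noindent\textbf{Step 1:} We bound the sum of $F$ over a nearby box $A$ with sides between $r$ and $Cr$. Let
\[
\Err(A)=r^{d-2}+\sum_x\frac{\er(x)}{1+u(x)},
\]
where $x$ runs over the sites within distance $\ell$ of $A$ and within distance $\ell^2(1+u(x))$ of its boundary. Any such site with $u(x)\le L$ contributes at least $u^*(x)/L$. We claim that
\begin{equation}\label{eq:box}
\Big|\sum_AF\Big|\le L\Err(A)+Ct .
\end{equation}

Let $\sigma$ be the slide associated with $(A,\omega)$, and set
\[
V=\Omega\cap((A+\omega)\setminus A),\qquad V'=\Omega\cap(A\setminus(A+\omega)),\qquad D'=\sigma(D\setminus V)\cup V'.
\]
Cut $V$ and $V'$ into maximal segments parallel to $e_2$. The two slabs contain at most $C\ell r^{d-2}$ lines in this direction and at most $L\Err(A)$ edges of $\partial\Omega$. So the exponent of $p$ in \eqref{eq:S2} is
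\begin{equation}\label{eq:gamma}
\gamma=\sum_{x\in A}\big(1_\Omega(x)-1_\Omega(x+\omega)\big)+O(L\Err(A))+t .
\end{equation}
We also have the trivial bound $|\gamma|\le Lr^{d-1}+t$.

Write $u^\omega=u(\cdot-\omega)$, and similarly $\zeta^\omega$. Define
\[
\chi(x)=\min\Big\{1,\frac{\dist(x,A^c)}{1+u(x)}\Big\},\qquad g=u^\omega-u,\qquad w=u+\chi g .
\]
Using \eqref{eq:IMS} and $\zeta u=0$, we obtain
\[
Q(w)=\sum\chi^2\zeta^\omega u-\sum(2\chi-\chi^2)\zeta u^\omega+\sum_{\text{edges }\{x,y\}}(\chi(x)-\chi(y))^2g(x)g(y).
\]
On an edge, $|\chi(x)-\chi(y)|\le L/(1+u(x))$ and $|g(x)g(y)|\le L\min\{1,u^*(x)\}$. The first quantity vanishes unless $x$ occurs in $\Err(A)$. Hence the last sum is $O(L\Err(A))$. The terms of the first two sums vanish unless $u\le L$, and they are at most $Lu^*$. Therefore we may replace $\chi$ by $1_A$, and then translate the summation box in the first sum by $\omega$, at a cost $L\Err(A)$. This gives
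\begin{equation}\label{eq:Qw}
Q(w)=\sum_{x\in A}\zeta(x)\big(u(x+\omega)-u(x-\omega)\big)+O(L\Err(A)).
\end{equation}

The function $w$ need not be supported in $D'$. Suppose $w(x)>0$ and $x\notin D'$. Then $x\in A\cup(A+\omega)$. If $x\in A\setminus(A+\omega)$, then $u(x)\le1$ since $x\notin V'$. If $x\in A+\omega$, then $x-\omega\notin D$, which forces $u(x)\le L$ and $\chi(x)<1$. In both cases $x$ occurs in $\Err(A)$, we have $w(x)\le u^*(x)$, and $w\le L$ at $x$ and its neighbors. So \eqref{eq:Qw} also holds for $w'=w1_{D'}$.

Since $|\|w'\|^2-\|u\|^2|\le L\rad r^d\le LN/\rad$, Lemma~\ref{lem:var} gives $Q(w')+\gamma\ge-Lr^{d-2}-t$. With \eqref{eq:gamma} and \eqref{eq:Qw}, this is the lower bound on $\sum_AF$ in \eqref{eq:box}. The same lower bound holds for the function $\tilde F$ defined with $-\omega$ in place of $\omega$. Moreover,
\[
\sum_A(F+\tilde F)=\sum_x\big(1_A(x)-1_A(x+\omega)\big)\big(1_\Omega(x)-1_\Omega(x+\omega)\big)=O(L\Err(A)).
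\]
This proves \eqref{eq:box}.

\medskip\noindent\textbf{Step 2:} We average over boxes. Choose coordinates so that $\psi$ is supported in $[1,3r]^d$. The lattice function $b=(-1)^d\nabla_1\cdots\nabla_d\psi$ is supported in $[0,3r]^d$ and bounded by $r^{-d}$. For each lattice point $y'\in[-2r,-r]^d$,
\[
\psi=\sum_yb(y)1_{A(y',y)}\quad\text{on }\Z^d,\qquad\text{where }A(y',y)=\prod_i[y_i',y_i].
\]
If $y'$ and $y$ are uniform in their cubes, a given site is within distance $s\ge1$ of the boundary of $A(y',y)$ with probability at most $Cs/r$. By Lemma~\ref{lem:surface}, the mean of $\Err(A(y',y))$ is therefore at most $Lr^{d-2}$. Hence
\begin{equation}\label{eq:psiF}
\Big|\sum\psi F\Big|\le Lr^{d-2}+Ct .
\end{equation}

\medskip\noindent\textbf{Step 3:} We pass to the continuum. Substituting $\zeta=\Delta u+\kappa^2u$ and summing by parts gives
\begin{align*}
\sum\psi F={}&\sum_x\big(\psi(x+\omega)-\psi(x)\big)\big[\nabla u(x)\cdot\nabla u(x+\omega)-\kappa^2u(x)u(x+\omega)+1_\Omega(x+\omega)\big]\\
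&-\sum_{x,i}\nabla_i\psi(x)\nabla_iu(x)\big(u(x+e_i+\omega)-u(x+e_i-\omega)\big).
\end{align*}
By \eqref{eq:disc}, Taylor's formula for $\psi$, and the bounds $u\le C\rad$ and $\kappa\le C/\rad$, the terms indexed by $x$ differ from the contribution of the cell $x+[0,1]^d$ to $\ell I_1(\psi e_1)$ by at most $L(\er(x)/r+r^{-2})$. These errors add up to at most $Lr^{d-2}$. Together with \eqref{eq:psiF}, this proves the bound on $I_1$.

Finally, $Q(u,u\varphi)=0$. Comparing this sum with $I_2(\varphi)$ in the same way gives an error $L\rad(\er(x)/r+r^{-2})$ per cell, and the second bound follows.
\end{proof}

\section{Distance from the optimal ball}\label{sec:ball}
Let $U_{z,R}$ be the principal Dirichlet eigenfunction of $\bB(z;R)$, normalized to have outer normal derivative $-1$. We continue it to a radial solution of $\Delta U+(j/R)^2U=0$ on $\bB(z;(1+c)R)$. Here $c$ is so small that the radial derivative lies in $[-2,-\frac12]$ when $||x-z|-R|\le cR$. Functions such as $(U_{z,R}+s)^+$, with $|s|=o(R)$, are extended by zero outside this larger ball. Hadamard's formula reads $2j^2R^{-3}\int(U_{z,R}^+)^2={\rm area}(\partial\bB(z;R))$. Since $\rad$ minimizes \eqref{eq:rad}, it gives
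\begin{equation}\label{eq:norm}
\int(U_{z,R}^+)^2=\Big(\frac R\rad\Big)^{d+2}\frac N{2d\nu}.
\end{equation}

Let $z$ be the barycenter of $\bu(x)\,{\rm d}x$, and put $R=j/\kappa$, $U=U_{z,R}$ and $\bB=\bB(z;R)$. Let $M\ge0$ be the smallest number such that
\begin{equation}\label{eq:M}
(U-M)^+\le\bu\le(U+M)^+ .
\end{equation}

\subsection{A rough bound}
\begin{lemma}\label{lem:rough}
We have $M\le\rad^{1-c}$ and $|R-\rad|\le CM+L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:growth}, each site with $u\ge N^{-d}$ is within distance $\rad$ of a site $y$ with $u(y)>\rad/L_1$. By the Lipschitz bound, $\sum_{B(y;\rad)}u^2\ge N/L$. So $\{u\ge N^{-d}\}$ is covered by $L$ balls of radius $C\rad$. With Lemma~\ref{lem:surface}, this gives
\begin{equation}\label{eq:global}
|\partial\Omega|+\big|\vol(\bO)-|\Omega|\big|\le L\rad^{d-1},\qquad\int\bu^2=\frac N{2d\nu}\big(1+O(L/\rad)\big).
\end{equation}
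In particular, the Rayleigh quotient of $\bu$ is at most $\kappa^2(1+L/\rad)$. The same bound then holds for the principal eigenvalue $\kappa_1^2$ of $-\Delta$ in $\bO$.

Use \eqref{eq:S1} with $V=\Omega$ and $V'=B(0;\rad)$, together with \eqref{eq:ballev}. It shows that $N\kappa^2/(2d)+\nu\vol(\bO)$ exceeds the minimum of \eqref{eq:rad} by at most $L\rad^{d-1}$. Let $R'$ be the radius of a ball of volume $\vol(\bO)$. The Faber--Krahn inequality $\kappa_1R'\ge j$ and the nondegeneracy of the minimum give
\[
|R'-\rad|+|R-\rad|\le L\rad^{1/2},\qquad(\kappa_1R')^2-j^2\le L/\rad .
\]
The main theorem of \cite{BDV} states that for some $z'$,
\[
\Big(\frac{\vol(\bO\triangle\bB(z';R'))}{\vol(\bO)}\Big)^2\le C\big((\kappa_1R')^2-j^2\big).
\]
Hence $\vol(\bO\setminus\bB(z';\rad))\le L\rad^{d-1/2}$. By the Lipschitz bound, $\bu\le m:=\rad^{1-1/(3d)}$ outside $\bB(z';\rad)$.

Thus $(\bu-m)^+$ vanishes outside this ball, and its Rayleigh quotient is at most $(j/\rad)^2(1+\rad^{-c})$. The spectral gap of the ball, \eqref{eq:norm} and \eqref{eq:global} yield $\int(\bu-U_{z',\rad}^+)^2\le\rad^{d+2-c}$. By the Lipschitz bound again, $|\bu-U_{z',\rad}^+|\le\rad^{1-c}$ with a smaller $c$. After decreasing $c$ once more, Lemma~\ref{lem:growth} gives $\bO\subset\bB(z';\rad+\rad^{1-c})$, and $|z-z'|\le\rad^{1-c}$. The bound on $M$ follows. To bound $R-\rad$, integrate the square of \eqref{eq:M} and compare \eqref{eq:norm} with \eqref{eq:global}.
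\end{proof}

Our aim is the following improvement.

\begin{proposition}\label{prop:M}
We have $M\le L+Ct\ell^{-1}\log^2N$.
\end{proposition}

In proving it we may assume $M\ge\ell$. Put $v=\bu-U$ and $\Sigma=\{|U|\le M\}$. Then $|v|\le M$ on $\bO$, and $\Sigma$ is a shell of width at most $4M$ that contains $\bO\triangle\bB$. Since $U$ solves $\Delta U+\kappa^2U=0$, every Lipschitz $w\ge0$ with compact support in the domain of $U$ satisfies
\begin{equation}\label{eq:rel}
J(w)=\int_{\{w>0\}}\big(|\nabla(w-U)|^2-\kappa^2(w-U)^2+b\big),\qquad b:=1-|\nabla U|^2+\kappa^2U^2 .
\end{equation}
On $\partial\bB$ we have $b=0$ and $\partial_nb=2(d-1)/R$.

\subsection{Energy comparison}
\begin{lemma}\label{lem:min}
Let $K$ be a cube of side $r\in[M,C\rad]$ that meets $\bB$. Let $w$ be $L$-Lipschitz and equal to $\bu$ outside $K$, with $(U-2M)^+\le w\le(U+2M)^+$. Suppose $\partial\{w>0\}$ meets at most $Lr^{d-1}$ cells of $K$. Then
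\[
J(\bu)-J(w)\le Lr^{d-1}+CM^2r^{d-2}(r/\rad)^{d+1}.
\]
\end{lemma}
\begin{proof}
For a site $x\in K$, let $w'(x)$ be the mean of $w$ on $x+[-\frac12,\frac12]^d$. Let $w'=u$ at all other sites. Then $w'$ is supported in $(D\setminus V)\cup V'$, where $V=\Omega\cap K$ and $V'=\{w'>0\}\cap K$. By Lemma~\ref{lem:surface} and the hypothesis, the exponent of $p$ in \eqref{eq:S1} is
\[
\gamma=\vol(\{w>0\})-\vol(\bO)+O(Lr^{d-1}).
\]
Jensen's inequality gives $\Ei_K(w')\le\int_K|\nabla w|^2+Lr^{d-1}$ and $\int_K|\nabla\bu|^2\le\Ei_K(u)+Lr^{d-1}$. The edges leaving $K$ contribute at most $Lr^{d-1}$. Replacing sums of squares in $K$ by integrals changes the $\kappa^2$ terms by at most $\kappa^2L\rad r^d\le Lr^{d-1}$. As $Q(u)=0$, we conclude that
\[
Q(w')+\gamma\le J(w)-J(\bu)+Lr^{d-1}.
\]
Now apply Lemma~\ref{lem:var}, noting that $|\gamma|\le(CM+L)r^{d-1}$ and $|\|w'\|^2-\|u\|^2|\le(CM+L)\rad r^d$.
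\end{proof}

\begin{lemma}\label{lem:cacc}
For $y\in\bB$ and $8M\le r\le C\rad$,
\[
\int_{\bO\cap\bB(y;r)}|\nabla v|^2\le CM^2r^{d-2}+Lr^{d-1}.
\]
\end{lemma}
\begin{proof}
Let $\eta$ be smooth with values in $[0,1]$, equal to zero on $\bB(y;r)$ and to one off $\bB(y;2r)$, with $|\nabla\eta|\le2/r$. Set
\[
w=\min\big\{\max\{\bu,(U-M\eta)^+\},(U+M\eta)^+\big\}.
\]
The zero sets of $U\pm M\eta$ are Lipschitz graphs over $\partial\bB$, so Lemma~\ref{lem:min} applies. Compute $J(\bu)-J(w)$ from \eqref{eq:rel}. Only $E=\{w\ne\bu\}$ contributes. On $E\cap\{w>0\}$ we have $|\nabla(w-U)|\le2M/r$. The $\kappa^2$ terms are $O(M^2r^d/\rad^2)$. The $b$ terms are $O(M^2r^{d-1}/\rad)$, since $|b|\le CM/\rad$ on $\Sigma$. Hence
\[
\int_{E\cap\bO}|\nabla v|^2\le J(\bu)-J(w)+CM^2r^{d-2}.
\]
On the rest of $\bO\cap\bB(y;r)$ we have $v=0$, and thus $\nabla v=0$ almost everywhere.
\end{proof}

\subsection{The linearized problem}
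Fix $\epsilon\in(0,\frac14)$ and $y\in\bB$. Put $s=\dist(y,\partial\bB)$ and $\delta(x)=s+|x-y|$. Let $g$ be a fixed smooth probability density on the unit ball, rescaled to $\bB(y;\epsilon s)$.

\begin{lemma}\label{lem:green}
There are $\alpha\in\R^d$ with $|\alpha|\le CR^{-d-1}$ and a $C^d$ function $\psi$ on the domain of $U$ such that
\[
-(\Delta+\kappa^2)\psi=g-\langle\alpha,x-z\rangle\ \text{ in }\bB,\qquad\partial_n\psi+\tfrac{d-1}R\psi=0\ \text{ on }\partial\bB,
\]
and
\[
|\psi|\le C_\epsilon\delta^{2-d}\log(CR/\delta),\qquad|\nabla^k\psi|\le C_\epsilon\delta^{2-d-k}\quad(1\le k\le d).
\]
\end{lemma}
\begin{proof}
By scaling, take $z=0$, $R=1$ and $\kappa=j$. We first find the kernel of this self-adjoint Robin problem. In spherical harmonics of degree $k$, the regular solution has radial part $r^{1-d/2}\mathrm J_{k+d/2-1}(jr)$, where $\mathrm J$ is the Bessel function. For $k=0$ it has a simple zero at $r=1$, so it violates the boundary condition. For $k\ge1$ it is positive on $(0,1]$, and by Sturm comparison its logarithmic derivative at $1$ increases strictly with $k$. For $k=1$ it is a multiple of $\partial_rU$, whose logarithmic derivative at $1$ is $-(d-1)$. The kernel is therefore spanned by the functions $\partial_iU$.

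As $\int_{\bB}x_i\partial_kU=-1_{\{i=k\}}\int_{\bB}U$, there is a bounded $\alpha$ that makes $g-\langle\alpha,x\rangle$ orthogonal to the kernel. Let $\psi=\mathcal G(g-\langle\alpha,x\rangle)$, where $\mathcal G$ is zero on the kernel and is the inverse operator on its orthogonal complement.

Let $F$ be a smooth vector field with $|F|\le1$ and compact support in $\bB\cap\bB(x;r)$, where $x\in\bB$ and $r\le1$. The standard $W^{1,\mathsf q}$ estimate for the Robin problem gives $\|\mathcal G\dv F\|_{W^{1,\mathsf q}}\le Cr^{d/\mathsf q}$ for each $1<\mathsf q<\infty$. Sobolev's inequality with one $\mathsf q<d$ bounds the means of $\mathcal G\dv F$ on balls of radius $r$ by $Cr$. Morrey's inequality with one $\mathsf q>d$ bounds its oscillation on such balls by $Cr$. So $|\mathcal G\dv F|\le Cr$. In the same way $|\mathcal GF|\le Cr$ for scalar $F$. By duality,
\[
\int_{\bB\cap\bB(x;r)}\big(|\nabla\psi|+|\psi|\big)\le Cr .
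\]
Take $r=\delta(x)/10$, and apply the local interior and boundary Schauder estimates to $\psi$ minus its mean on $\bB\cap\bB(x;r)$. Since $|\nabla^kg|\le C_\epsilon\delta^{-d-k}$, this gives the derivative bounds in $\bB$. Integrating the gradient bound gives the bound on $\psi$. A higher order reflection in the radial variable extends $\psi$ with the same bounds.
\end{proof}

\begin{lemma}\label{lem:interior}
If $s\ge CM$, then
\[
|v(y)|\le C\epsilon M+C_\epsilon\big(M^2/s+L+t\ell^{-1}\log^2N\big).
\]
\end{lemma}
\begin{proof}
Until the last paragraph, constants may depend on $\epsilon$. Set
\[
\xi=\psi\nabla U,\qquad\varphi=\psi\,\frac{1-|\nabla U|^2}U,\qquad\text{so that}\quad\xi\cdot\nabla U+U\varphi=\psi .
\]
The quotient is smooth, and its derivatives of order $k$ are $O(R^{-1-k})$. Near $\bO$, a partition of unity splits $\xi$ and $R\varphi$ into $O(\log N)$ pieces supported where $\delta\asymp r$, for dyadic $r\in[s,CR]$. After division by $Cr^{2-d}\log N$, each piece satisfies the hypotheses of Proposition~\ref{prop:force}. Hence
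\begin{equation}\label{eq:I}
|I_1(\xi)|+|I_2(\varphi)|\le L+Ct\ell^{-1}\log^2N .
\end{equation}

Write $\mathcal B(\phi)=\int_{\bO}(\nabla v\cdot\nabla\phi-\kappa^2v\phi)$. Computing the variation that defines $I_1$ from the expression \eqref{eq:rel}, we get
\[
I_1(\xi)=-2\mathcal B(\xi\cdot\nabla U)+\int_{\bO}\dv(b\xi)+\int_{\bO}\Big[(|\nabla v|^2-\kappa^2v^2)\dv\xi-2\nabla v\cdot(\nabla\xi)\nabla v\Big].
\]
The equation for $U$ gives $I_2(\varphi)=\mathcal B(\bu\varphi)=\mathcal B(U\varphi)+\mathcal B(v\varphi)$. We have $|\nabla\xi|+|\varphi|+R|\nabla\varphi|\le C\delta^{1-d}$. By Lemma~\ref{lem:cacc} on dyadic balls, the terms that are quadratic in $v$ are bounded by
\[
C\int_{\bO}\big(|\nabla v|^2+M^2/R^2\big)\delta^{1-d}\le CM^2/s+L .
\]
Therefore
\begin{equation}\label{eq:lin}
2\mathcal B(\psi)-\int_{\bO}\dv(b\xi)=2I_2(\varphi)-I_1(\xi)+O(M^2/s+L).
\end{equation}

Since $\int_{\bB}\dv(b\xi)=0$, integration by parts turns the left side of \eqref{eq:lin} into
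\begin{equation}\label{eq:lin2}
-2\int(\bu-U^+)(\Delta+\kappa^2)\psi-\int(1_{\bO}-1_{\bB})H,
\end{equation}
where $H=2\nabla U\cdot\nabla\psi-2\kappa^2U\psi+\dv(b\psi\nabla U)$. On $\partial\bB$ we have $H=-2(\partial_n\psi+\frac{d-1}R\psi)=0$. Also $|\nabla H|\le C\delta^{-d}$. So the second integral in \eqref{eq:lin2} is bounded by $CM\int_\Sigma\delta^{-d}\le CM^2/s$. In the first integral we may replace $-(\Delta+\kappa^2)\psi$ by $g-\langle\alpha,x-z\rangle$ with the same error, because outside $\bB$ we have $|\bu-U^+|\le M1_\Sigma$. The term containing $\alpha$ then vanishes, as $z$ is the barycenter of both $\bu$ and $U^+$. Combining this with \eqref{eq:I} and \eqref{eq:lin}, we arrive at
\[
\Big|\int vg\Big|\le C_\epsilon\big(M^2/s+L+t\ell^{-1}\log^2N\big).
\]

It remains to remove the averaging. The ball $B(y;s/2)$ lies in $\Omega$. There the lattice function $u-1-U$ is bounded by $M$, and its discrete Laplacian is $O(M/\rad^2)$. By \eqref{eq:grad}, $v$ oscillates by at most $C\epsilon M+L$ on the support of $g$, with $C$ independent of $\epsilon$.
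\end{proof}

\subsection{Proofs of Propositions~\ref{prop:M} and~\ref{prop:main}}
\begin{proof}[Proof of Proposition~\ref{prop:M}]
We choose, in this order, a small $\epsilon$, a large constant $C_2$, a large constant $C_3$ and a high power $L_2$ of $\ell$. Suppose that $M\ge L_2+C_3t\ell^{-1}\log^2N$, and put $r=C_2M$. By Lemma~\ref{lem:interior},
\begin{equation}\label{eq:half}
|v|\le M/2\quad\text{at all points of $\bB$ at distance at least $r$ from }\partial\bB .
\end{equation}

Take any point of $\partial\bB$ as the origin, with the $x_d$-axis along the inner normal, and write $x=(x',x_d)$. On the cylinder $\mathcal C=\{|x'|^2\le14d,\ -\frac14\le x_d\le2\}$, let
\[
\phi(x)=1+\frac1{14}\Big(\frac{|x'|^2}{2d}-1-x_d-x_d^2\Big).
\]
Then $\frac12\le\phi\le\frac32$, $\Delta\phi\le-\frac1{14}$ and $\partial_d\phi\le-\frac1{28}$. Moreover, $\phi\ge1$ on the lateral boundary and $\phi\le0.95$ on the axis. Let $W_\pm=U\pm M\phi(\cdot/r)$ on $r\mathcal C$. Since $r=o(R)$, we have $\nabla U=e_d+o(1)$ there. So for large $C_2$,
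\begin{equation}\label{eq:slope}
|\nabla W_+|\le1\le|\nabla W_-| .
\end{equation}
On the boundary of $r\mathcal C$ we have $(W_-)^+\le\bu\le(W_+)^+$. Indeed, this follows from \eqref{eq:half} on the top and from \eqref{eq:M} on the side, and all three functions vanish on the bottom.

Let $(W,w)$ be either $(W_+,\min\{\bu,(W_+)^+\})$ or $(W_-,\max\{\bu,(W_-)^+\})$, with $w=\bu$ outside $r\mathcal C$. Lemma~\ref{lem:min} applies to $w$. With $E=\{w\ne\bu\}$, completing the square and integrating by parts gives
\begin{align*}
J(\bu)-J(w)={}&\int_{E\cap\bO}|\nabla(\bu-W)|^2+\int_E(1-|\nabla W|^2)(1_{\bO}-1_{\{w>0\}})\\
&-\int_E\big(2\Delta W+\kappa^2(\bu+w)\big)(\bu-w).
\end{align*}
The second term is nonnegative by \eqref{eq:slope}. On $E$ we have $\bu+w=2U+O(M)$, so
\[
2\Delta W_\pm+\kappa^2(\bu+w)=\pm2Mr^{-2}\Delta\phi+O(M/R^2).
\]
Hence $J(\bu)-J(w)\ge cMr^{-2}\int|\bu-w|$. By Lemma~\ref{lem:min} and the Lipschitz bound,
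\[
\sup|\bu-w|^{d+1}\le L\int|\bu-w|\le LM^{d+1}\Big(\frac1M+\frac M\rad\Big).
\]
As $L_2\le M\le\rad^{1-c}$, a large $L_2$ ensures $|\bu-w|\le\eta:=M/(200L_1)$.

We use this on the axes of all the cylinders. Together with \eqref{eq:M} and \eqref{eq:half}, it gives
\[
(U-0.95M)^+-\eta\le\bu\le(U+0.95M)^++\eta\quad\text{everywhere}.
\]
By Lemma~\ref{lem:growth} with $m=1+\eta$, no site with $U\le-0.97M$ belongs to $\Omega$. So $\bu=0$ on $\{U\le-0.98M\}$. It follows that \eqref{eq:M} holds with $0.99M$ in place of $M$, which contradicts the minimality of $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Round $z$ to a lattice point. By Lemma~\ref{lem:rough} and Proposition~\ref{prop:M}, if the $L$ and $C$ in the definition of $m$ are large enough, then
\[
B^-\subset\Omega\subset B(z;\rad+\tfrac14m\log^2N).
\]
Put $B'=B(z;\rad+\frac12m\log^2N)$.

(a) Tile $\Z^d$ by cubes of side $s=\lceil5C_1\ell\rceil$. Call a tile good if it is not contained in $\Gamma\setminus B'$. A tile that meets $\Omega$ is good. By Lemma~\ref{lem:lip}, any other tile meets $D^c$, so it is good unless it meets $F=\{f=-1\}$. Now $|\partial F|\le t/\ell$, and a tile meeting $F$ either lies in $F$ or contains an edge of $\partial F$. So at most $(t/(\ell s))^d+t/\ell$ tiles are not good.

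Group the tiles into cubes $K$ of side $m_0$, where $m_0$ is the least multiple of $s$ above $4t/\ell+s^d$. At least half of the tiles in each $K$ are good. If $w$ is supported in $\Gamma\setminus B'$, the sum of $w^2$ over these tiles is at most $Cs^{d+2}\Ei_K(w)$. The Poincar\'e inequality in $K$ then gives $\sum_Kw^2\le Cm_0^2\Ei_K(w)$. After enlarging $m$ if necessary, we get $\lambda_{\Gamma\setminus B'}\ge m^{-2}$.

(b) Let $\phi\ge0$ be a principal eigenfunction of $\Gamma$ with $\|\phi\|=1$. Let $n=\lceil m^2\log^2N\rceil$, so that $n\le\rad^2$. A walk started at $y\notin B^+$ reaches $B'$ by time $n$ with probability at most $e^{-c\log^2N}$. By \eqref{eq:spec} and the bound on $\lambda_{\Gamma\setminus B'}$,
\[
\phi(y)\le\theta_\Gamma^{-n}\bP_y(\tau_{\Gamma^c}>n)\le e^{-c\log^2N}.
\]
Using $\phi1_{B^+}$ as a test function gives $\theta_{\Gamma\cap B^+}\ge\theta_\Gamma-e^{-c\log^2N}$, which implies (b).

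(c) If $t<\ell$, then $f=0$ and $D=\Gamma$, so $B^-\subset\Gamma$. For $x\in B^-$, the spectral theorem gives $p_{2k}^\Gamma(x,x)\ge\theta^{2k}u(x)^2/\|u\|^2\ge c\theta^{2k}/N$. Choose $k$ so that \eqref{eq:HK} applies to $p^{B^-}_{n-2k}(x,y)$, and multiply the two bounds.
\end{proof}

\section{Proof of Theorem~\ref{thm:end}}\label{sec:end}
In this section $a_0=4$. We write $\mathsf d(x)=\dist_\beta(x,\bB(0;2\rad))$. We first need a rate of convergence in the definition of $\beta$. The argument is in the spirit of Alexander \cite{Ale}.

\begin{lemma}\label{lem:q}
For $x\in\Z^d$, we have $e^{-C\log^2(|x|+2)}\le q(x)e^{\beta(x)}\le1$.
\end{lemma}
\begin{proof}
The strong Markov property and the FKG inequality give $q(x+y)\ge q(x)q(y)$. This implies the upper bound.

For the lower bound, let $r=\beta(x)/2$ be large, and choose $h$ with $\beta^*(h)=1$ and $\langle h,x\rangle=2r$. Let $\pi(s)$ be the $\P\otimes\bP$-probability of reaching $\{\langle h,\cdot\rangle\ge s\}$ before $\tau_\Oi$. By the definition of $\beta$, $\pi(s)\ge e^{-s-o(s)}$ as $s\to\infty$.

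Cut the walk into stages, each of which ends when $\langle h,S\rangle$ has increased by at least $r+|h|$ since the stage began. In each stage, keep only the part after the last visit at or below the initial level. The kept parts have disjoint ranges and are i.i.d.\ up to translation. In one stage, the expected number of visits to levels within $|h|$ of the initial one is at most $Cr$. Summing over the first point of the kept part, we see that this part avoids $\Oi$ with probability at most $Cr\pi(r)$. So $\pi(n(r+2|h|))\le(Cr\pi(r))^n$, and letting $n\to\infty$ gives $\pi(r)\ge ce^{-r}/r$. Since $q\le e^{-\beta}$, there is therefore a site $y$ with
\[
\langle h,y\rangle=r+O(1),\qquad q(y)\ge r^{-C}e^{-r},\qquad\beta(y)\le r+C\log r .
\]

By \cite[Theorem B]{IV}, the surface $\{\beta^*=1\}$ is analytic and has strictly positive Gaussian curvature. (The norm in \cite{IV} is defined from the annealed Green function. It equals $\beta$, because the last bound in \eqref{eq:Z} makes paths from $0$ to $x$ of length greater than $|x|^3$ negligible.) Consequently $\beta(x/2+w)-r\asymp|w|^2/r$ when $\langle h,w\rangle=0$ and $|w|\le Cr$. This gives first $|y-x/2|^2\le Cr\log r$ and then $\beta(x-y)\le r+C\log r$. Thus
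\[
q(x)e^{\beta(x)}\ge r^{-C}q(x-y)e^{\beta(x-y)},\qquad\beta(x-y)\le\tfrac23\beta(x).
\]
Iterating this $O(\log|x|)$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:end}]
On $\{t(\Vi)<\ell\}$, the ball $B^-$ of Proposition~\ref{prop:main} has radius at least $\rad-L$. So we can fix a site $y$ with $\beta(x-y)\le\mathsf d(x)+L$ such that, on this event, $B^-$ contains two sites of the form $w$ and $w+y$. Let $n\in[N/2,N]$ have the parity of $|y|_1$. Sum over $w\in\Lambda$ and use translation invariance. By Proposition~\ref{prop:main}(c), \eqref{eq:Z} and Lemma~\ref{lem:tail},
\[
\P\otimes\bP(S_n=y,\tau_\Oi>n)\ge N^{-C}\E[\theta_\Vi^N\colon t(\Vi)<\ell]\ge N^{-C}Z_N .
\]
Append a path from $y$ that first hits $x$ after $N-n$ steps, use the FKG inequality, and sum over $n$. This gives
\[
\mu_N(S_N=x)\ge N^{-C}\big(q(x-y)-Z_{\lfloor N/2\rfloor}\big).
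\]
Since $Z_{\lfloor N/2\rfloor}\le e^{-c\rad^2}$, Lemma~\ref{lem:q} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:end}]
We must bound $\E[p_N^\Vi(0,x)]=Z_N\mu_N(S_N=x)$. Contributions smaller than $e^{-c\rad\log N}Z_N$ are negligible. By Lemma~\ref{lem:tail} we may thus assume $t(\Vi)\le\rad\log N$, and then $\lambda_\Vi\le C\rad^{-2}$.

Among the balls $B=B(z;\rad+n)$ with $z\in\Lambda'$ and integer $n\in[1,\rad]$, choose one that maximizes $\theta_{\Vi\cap B}^N/n$. Proposition~\ref{prop:main}(b) gives $\theta_\Vi^N\le N\theta_{\Vi\cap B}^N$. We also have $t(\Vi\cap B)\ge(n-L)\log N$. This is clear if $t(\Vi\cap B)>\rad\log N$. Otherwise, Proposition~\ref{prop:main}(b) for $\Vi\cap B$ and the maximality of $B$ give $n\le L+Ct(\Vi\cap B)/\log^2N$. Hence
\begin{equation}\label{eq:XB}
\theta_\Vi^N\le NX_B,\qquad\text{where }X_B=\theta_{\Vi\cap B}^N\,1_{\{t(\Vi\cap B)\ge(n-L)\log N\}}.
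\end{equation}
There are only $N^C$ balls, so it suffices to fix $B$ and work on the event \eqref{eq:XB}. The variable $X_B$ depends only on $\Oi\cap B$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:EX}
\E[X_B]\le N^Cp^{(n-L)^+\log N}Z_N .
\end{equation}

Let $\eta=1/(\rad\log N)$. By \eqref{eq:Z}, $\P(\lambda_{\Vi\setminus B}\le\eta)\le N^Ce^{2\eta k-c\sqrt k}$ for every $k\ge1$. Optimizing in $k$ gives the bound $e^{-c/\eta}$. This event is independent of $X_B$, so it is negligible. On its complement, put $k=\lceil\rad^2\log^2N\rceil$. Paths that avoid $B$ during their first $k$ or last $k$ steps contribute at most $2e^{-\eta k}\theta_\Vi^{N-k}$, which is negligible too.

Cut the remaining paths at their first and last visits to $B$. By \eqref{eq:spec} and time reversal, they contribute at most
\[
\theta_\Vi^{N-2k}Y_0Y_x\le e^LX_BY_0Y_x,\qquad\text{where }Y_y=\bP_y(\tau_B<\infty,\ \tau_B\le\tau_\Oi).
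\]
The product $Y_0Y_x$ is independent of $X_B$. We bound its mean with two disjoint $\beta$-balls, as in \cite[Section 7]{DFSXb}. Let $s=\dist_\beta(x,\bB(0;2\rad+2n))$, so that $s\ge\mathsf d(x)-Cn$. By the triangle inequality, we can write $s=s_0+s_x$ with $0\le s_y\le\dist_\beta(y,B)$ for $y\in\{0,x\}$. Since $s\le\beta(x)$, the open $\beta$-balls of radius $s_y$ around these two points are disjoint. To reach $B$, the walk from $y$ must leave its ball without meeting an obstacle in it. By independence and $q\le e^{-\beta}$,
\[
\E[Y_0Y_x]\le N^Ce^{-s}\le N^Ce^{-\mathsf d(x)+Cn}.
\]
Multiplying by \eqref{eq:EX} absorbs $e^{Cn}$ and leaves $e^{L-\mathsf d(x)}Z_N$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:shape} and~\ref{thm:pos}}\label{sec:final}
We begin with the unbiased law. The error probability below can be made small enough to survive the change of measure to $\mu_N^h$.

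\begin{proposition}\label{prop:zero}
For every $a_0\ge4$ there is $z_N=z_N(\Oi)$ such that
\[
\mu_N\big(B(z_N;\rad-L)\subset S_{[0,N]}\subset B(z_N;\rad+L)\big)\ge1-e^{-c\ell}.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:spec} and Lemma~\ref{lem:tail}, $\mu_N(t(\Vi)\ge\ell)\le e^{-c\ell}$. On this event set $z_N=0$. Otherwise let $z_N$ be the center given by Proposition~\ref{prop:main}, where now $m\le L$. Put $n=\lceil m^2\ell\rceil$. A path that visits a site at distance more than $n$ from $B^+$ avoids $B^+$ during $n$ consecutive steps. By Proposition~\ref{prop:main}(a), the $\bP$-probability of doing so and surviving is at most $N^Ce^{-\ell}\theta_\Vi^{N-n}$. In view of \eqref{eq:Z}, there is a deterministic $w\in[\ell,L]$ such that the event
\[
G=\big\{\Oi\cap B(z_N;\rad-w)=\emptyset,\ S_{[0,N]}\subset B(z_N;\rad+w)\big\}
\]
satisfies $\mu_N(G^c)\le e^{-c\ell}$.

By Markov's inequality, $\mu_N(G\mid S)>p$ outside an event of probability $e^{-c\ell}$. Fix such a path. Given the path, the sites outside $S_{[0,N]}$ are obstacles independently with probability $1-p$. For some $z\in\Lambda'$ we have $\mu_N(G,z_N=z\mid S)\ge p/|\Lambda'|$, so at most $C\log N$ sites of $B(z;\rad-w)$ are unvisited. Every ball of radius $\rad+w$ that contains the range therefore has its center within $3w$ of $z$. In particular, $|z_N-z|\le3w$ on $G$. An unvisited site in $B(z;\rad-4w)$ would now force $\mu_N(G\mid S)\le p$. So there is no such site, and on $G$ the range contains $B(z_N;\rad-7w)$.
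\end{proof}

Next we tilt Theorem~\ref{thm:end}, with $a_0=4$. Let $\Psi(h)=\log(Z_N^h/Z_N)$. For a fixed subcritical $h\ne0$, \eqref{eq:old} gives $\mu_N^h(|S_N|\le3\rad)\ge\frac12$, and hence $\Psi(h)\le3|h|\rad+\log2$. This is our only use of \eqref{eq:old}. By convexity, $\Psi\le C\rad$ uniformly on compact subsets of $\{\beta^*<1\}$. On such a set, the exponential Chebyshev inequality provides $C_0$ with
\[
\sum_{|x|>C_0\rad}e^{\langle h,x\rangle}\mu_N(S_N=x)\le e^{-\rad}.
\]
Let $\mathcal I(x)=2|h|\rad-\langle h,x\rangle+\mathsf d(x)$. If $y$ is a $\beta$-nearest point to $x$ in the closure of $\bB(0;2\rad)$, then
\begin{equation}\label{eq:rate}
\mathcal I(x)\ge\big(2|h|\rad-\langle h,y\rangle\big)+(1-\beta^*(h))\,\mathsf d(x),
\end{equation}
and both terms are nonnegative. Also $\mathcal I=O(1)$ at bounded distance from $2\rad\be_h$. Theorem~\ref{thm:end} thus gives, locally uniformly in $\{0<\beta^*<1\}$,
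\begin{equation}\label{eq:tilt}
\Psi(h)=2|h|\rad+O(L),\qquad\mu_N^h(S_N=x)=e^{-\mathcal I(x)+O(L)},\qquad\mu_N^h(|S_N|>C_0\rad)\le e^{-\rad},
\end{equation}
where $x\in B(0;C_0\rad)$ has the right parity. In particular, with $\mu_N^h$-probability tending to one we have $\mathcal I(S_N)\le L$. By \eqref{eq:rate}, this implies
\begin{equation}\label{eq:cap}
|S_N|\le2\rad+L,\qquad\langle S_N,\be_h\rangle\ge2\rad-L .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
(1) By \eqref{eq:tilt} and \eqref{eq:cap}, there is $a_1=a_1(d)\ge4$ such that
\[
\mu_N^h(E)\le\exp\{(\log N)^{a_1}\}\,\mu_N(E)+o(1)
\]
uniformly in the event $E$. Apply Proposition~\ref{prop:zero} with $a_0=a_1+1$.

(2) Let $w=c\log N$ and $k=\lceil5w\rceil$. Call an $N$-step path round if $B(z;r)\subset S_{[0,N]}\subset B(z;r+w)$ for some $z$ and some $r\ge\rad/2$. By part (1), it suffices to show that round paths are unlikely. Fix one pair $(z,r)$ for each round path $S$.

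Take a lattice line parallel to $e_1$ that passes within $r/2$ of $z$, and let $y$ be its last site in $B(z;r)$. There are at least $\rad^{d-1}/C$ choices of $y$. At the first visit to $y$, insert a straight excursion to $y+ke_1$ and back. The new path has length $N+2k$ and the same endpoint. Its contribution to $Z^h_{N+2k}$ is at least $e^{-Ck}$ times the contribution of $S$ to $Z_N^h$.

Suppose that $(S,y)$ and $(\tilde S,\tilde y)$ produce the same path and that the two excursions are disjoint. Then $\tilde S$ visits $y+ke_1$, as well as every site of $B(z;r)$ that is off one line. Comparing diameters gives $2\tilde r+2w\ge2r+k/2-C$. Adding the symmetric inequality gives $4w\ge k-C$, which is false. Since $y$ and the new path determine $S$, each new path has at most $2k+1$ preimages. Finally $Z_{N+2k}^h\le e^{2k|h|}Z_N^h$. Altogether,
\[
\mu_N^h(S\text{ is round})\le e^{Ck}\rad^{1-d},
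\]
which tends to zero if $c$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
(1) The assertions on $Z_N^h$ and $S_N$ follow from \eqref{eq:tilt} and \eqref{eq:cap}. By Theorem~\ref{thm:shape}, we may assume that $|z_N|$ and $|S_N-z_N|$ are at most $\rad+L$. The $\be_h$-components of these two vectors add up to at least $2\rad-L$, so each component is $\rad+O(L)$. It follows that $|z_N^\perp|^2\le L\rad$.

(2) Write $s=s_N$. If $a$ is large enough, then $L=o(s^2/\rad)$, and by assumption $s^2/\rad=o(s)$. By \eqref{eq:tilt}, it suffices to minimize $\mathcal I$ over $\{|x^\perp|\ge s\}$. Sites at bounded distance from $\partial\bB(0;2\rad)$ with $\langle x,h\rangle>0$ and $|x^\perp|=s+O(1)$ give the value $(1+o(1))|h|s^2/(4\rad)$. Conversely, suppose $\mathcal I(x)\le|h|s^2/\rad$. Then \eqref{eq:rate} gives $\mathsf d(x)=o(s)$, so $|y^\perp|\ge(1-o(1))s$. The first term in \eqref{eq:rate} is at least $|h||y^\perp|^2/(4\rad)$, which gives the matching bound.

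(3) For $h\in\boldsymbol K$ and $k\in\R^d$ with $|k|\le\rad^{-1/2}$, \eqref{eq:tilt} gives
\[
\log\int e^{\langle k,S_N-2\rad\be_h\rangle}\,{\rm d}\mu_N^h=\Psi(h+k)-\Psi(h)-2\rad\langle k,\be_h\rangle\le L_3
\]
for a fixed power $L_3$ of $\ell$. By Jensen's inequality, the left side is at most $1$ when $|k|\le\eta:=\rad^{-1/2}/L_3$. Let $s=\rad^{1/2}(\log N)^{-a}$. If $|x-2\rad\be_h|\le s$, it follows that $\mu_N^h(S_N=x)\le e^2\mu_N^{h'}(S_N=x)$ for all $h'\in\bB(h;\eta)$.

Average this inequality over $h'$, sum over $x$, and integrate over $h$. For fixed $x$ and $h'$, the set of $h\in\boldsymbol K\cap\bB(h';\eta)$ with $|x-2\rad\be_h|\le s$ has volume at most $C\eta(s/\rad)^{d-1}$. By Fubini's theorem,
\[
\int_{\boldsymbol K}\mu_N^h(|S_N-2\rad\be_h|\le s)\,{\rm d}h\le C\Big(\frac s{\eta\rad}\Big)^{d-1}=C\big(L_3(\log N)^{-a}\big)^{d-1}.
\]
This tends to zero when $a$ is large enough.
\end{proof}

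\begin{thebibliography}{99}\small
\bibitem{Ale} K.~S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} 25, 1997.
\bibitem{AC} H.~W. Alt and L.~A. Caffarelli. Existence and regularity for a minimum problem with free boundary. \emph{J. Reine Angew. Math.} 325, 1981.
\bibitem{BC} N. Berestycki and R. Cerf. The random walk penalised by its range in dimensions $d\ge3$. arXiv:1811.04700.
\bibitem{Bol} E. Bolthausen. Localization of a two-dimensional random walk with an attractive path interaction. \emph{Ann. Probab.} 22, 1994.
\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov. Faber--Krahn inequalities in sharp quantitative form. \emph{Duke Math. J.} 164, 2015.
\bibitem{CL} M. Cicalese and G.~P. Leonardi. A selection principle for the sharp quantitative isoperimetric inequality. \emph{Arch. Ration. Mech. Anal.} 206, 2012.
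\bibitem{DS} D. De Silva. Free boundary regularity for a problem with right hand side. \emph{Interfaces Free Bound.} 13, 2011.
\bibitem{DSS} D. De Silva and O. Savin. Almost minimizers of the one-phase free boundary problem. \emph{Comm. Partial Differential Equations} 45, 2020.
\bibitem{DFSXa} J. Ding, R. Fukushima, R. Sun and C. Xu. Geometry of the random walk range conditioned on survival among Bernoulli obstacles. \emph{Probab. Theory Related Fields} 177, 2020. arXiv:1806.08319.
\bibitem{DFSXb} J. Ding, R. Fukushima, R. Sun and C. Xu. Biased random walk conditioned on survival among Bernoulli obstacles: subcritical phase. \emph{Comm. Math. Phys.} 376, 2020. arXiv:1904.07433.
\bibitem{DFSXc} J. Ding, R. Fukushima, R. Sun and C. Xu. Distribution of the random walk conditioned on survival among quenched Bernoulli obstacles. \emph{Ann. Probab.} 49, 2021.
\bibitem{DX} J. Ding and C. Xu. Localization for random walks among random obstacles in a single Euclidean ball. arXiv:1807.08168.
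\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan. On the number of distinct sites visited by a random walk. \emph{Comm. Pure Appl. Math.} 32, 1979.
\bibitem{Eke} I. Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.} 47, 1974.
\bibitem{Fel} W.~M. Feldman. Quantitative homogenization of principal Dirichlet eigenvalue shape optimizers. arXiv:2209.01446.
\bibitem{IV} D. Ioffe and Y. Velenik. Self-attractive random walks: the case of critical drifts. \emph{Comm. Math. Phys.} 313, 2012. arXiv:1104.4615.
\bibitem{Pov} T. Povel. Confinement of Brownian motion among Poissonian obstacles in $\R^d$, $d\ge3$. \emph{Probab. Theory Related Fields} 114, 1999.
\bibitem{Szn91} A.-S. Sznitman. On the confinement property of two-dimensional Brownian motion among Poissonian obstacles. \emph{Comm. Pure Appl. Math.} 44, 1991.
\bibitem{Szn95} A.-S. Sznitman. Annealed Lyapounov exponents and large deviations in a Poissonian potential I, II. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 28, 1995.
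\end{thebibliography}
\end{document}
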